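\documentclass{article}
\usepackage{amsmath,amssymb}
\def\ve{\varepsilon}
\def\pa{\partial}
\def\cD{{\cal D}}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\cG{{\cal G}}
\def\cK{{\cal K}}
\def\tO{\tilde O}
\def\bE{\mathbf{E}}
\newcommand{\sect}[2]{\bigskip\noindent{\bfseries\S#1.\hspace{0.7em}#2}\quad}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bfseries On nonlinear instability of Riemann-squared gravities}\par
\vspace*{16pt}
{\footnotesize\parbox{10cm}{\textbf{Abstract:}\quad
The resonant growth of Weyl polarizations in curvature-squared gravities is followed through the full nonlinear equations. Smooth compactly supported Cauchy data, as close to flat data as one likes in all Sobolev norms, are proved to produce arbitrarily large Weyl curvature and a closed trapped sphere of any prescribed radius. This holds for all Lagrangians built of the three quadratic invariants if $D=4$, and for all of them outside three explicit planes in the space of couplings if $D\ge5$. It holds for $R_{\mu\nu}G^{\mu\nu}$-gravity in every $D\ge4$; there the Ricci tensor stays arbitrarily small during the collapse.}}
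\end{center}

\sect{1}{Collapse from almost flat data.}
Flat space is nonlinearly unstable in almost all gravities with a Lagrangian
\begin{equation}\label{lag}
L=aR^2+bR_{\mu\nu}R^{\mu\nu}+cR_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}.
\end{equation}
The linear mechanism was pointed out by Zhogin \cite{zh,zh2} for $R_{\mu\nu}G^{\mu\nu}$-gravity: a plane Ricci wave drives the Weyl tensor in resonance, so that the Weyl amplitude grows like $t$. That argument is confined to the linear approximation and to waves of infinite extent. [An outgoing wave packet disperses like $t^{-(D-2)/2}$, and this offsets the growth.] Here both restrictions are removed, by sending a very weak Ricci wave \emph{inwards} from a great distance.

Call $L$ \emph{admissible} if $D=4$, or if $D\ge5$ and
\begin{equation}\label{adm}
b+4c\ne0,\qquad 4(D-1)a+Db+4c\ne0 .
\end{equation}

\medskip\noindent\textbf{Theorem.} {\itshape
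Let $L$ be admissible and $r_0>0$. For all small $\ve>0$ there is a smooth solution $g_\ve$ of the field equations which is a globally hyperbolic development of the data
\begin{equation}\label{data}
g=\eta,\quad \pa_tg=\pa_t^2g=0,\quad \pa_t^3g=\sigma_\ve
\qquad\mbox{on }\{t=0\}=\mathbb R^{D-1}.
\end{equation}
Here $\sigma_\ve$ is a smooth, compactly supported, spatial, transverse and traceless tensor, and the following is true as $\ve\to0$.

\noindent{\upshape(a)} $\|(1+|x|)^\delta\pa^I\sigma_\ve\|_{L^2}\to0$ for every multi-index $I$ and every $\delta<1$. Also $\sigma_\ve\to0$ in $\dot H^m$ for every $m\ge-4$; this includes the scale-invariant norm, $m=(D-7)/2$.

\noindent{\upshape(b)} The largest Weyl tidal force met by a freely falling observer, initially at rest at $|x|=r_0$, tends to infinity. If $D\ge5$, so does the supremum of the Weyl invariant $|C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}|$.

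\noindent{\upshape(c)} $g_\ve$ contains a closed future trapped $(D-2)$-sphere whose induced metric tends to the round metric of radius $r_0$. This item is not claimed when $D\ge5$, $2a+b+2c=0$ and $(b+4c)\,[(D-2)b+2Dc]\le0$ all hold.

\noindent{\upshape(d)} If $D=4$ or $c=0$, the Ricci tensor of $g_\ve$ tends to zero uniformly, in the Cartesian coordinates of the construction.}

\medskip
For $R_{\mu\nu}G^{\mu\nu}$-gravity $(a,b,c)=(-\frac12,1,0)$, so all four items hold in every $D\ge4$. In General Relativity the metric and second fundamental form of (\ref{data}) give just Minkowski space.

The published results on this problem that I know of are linear, local in time, or numerical. The linearized modes are studied, besides \cite{zh,zh2}, in \cite{rieg,hell}. The local Cauchy problem is treated in \cite{noakes,fhk}, and numerical evolutions (with an Einstein term) in \cite{num}. In $f(R)$-gravity with an Einstein term and a massive scalar mode, flat space is stable \cite{lm}. The last stage of the collapse below is Christodoulou's focusing of a short pulse \cite{chr}; see also \cite{rt}. The fact that a radial boost turns such a pulse into a small perturbation is exploited by Carruth \cite{car}. In those works the strong pulse is put into the data. Here it is absent at first, and the resonance builds it.

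The Lagrangians excluded by (\ref{adm}) are degenerate at flat space. If only the second condition fails, the trace equation is $L=0$ [see (\ref{trace}) below], which has no linear part. If $b+4c=0$, flat data do not determine the evolution. Indeed, the product of a flat space with
\[
-dt^2+P^{4/3}(e^{2q}dx^2+e^{-2q}dy^2),\qquad \ddot P=-\tfrac34\dot q^2P ,
\]
has $R=0$. Its Gauss--Bonnet tensor (\ref{gb}) vanishes, because only three directions are curved. So it is a solution for any $q(t)$. Take $q=0$, $P=1$ for $t\le0$, and $|\dot q|\le1$ with $\ddot q$ unbounded as $t\to1$. Then $P\ge\frac58$, and the curvature is unbounded.

\sect{2}{Field equations as a wave system; compatibility.}
Let $D\ge5$ and divide (\ref{lag}) by $b+4c$:
\[
L=R_{\mu\nu}R^{\mu\nu}+\alpha R^2+\gamma\cG,\qquad
\alpha=\frac{a-c}{b+4c},\quad\gamma=\frac c{b+4c}.
\]
The Gauss--Bonnet scalar and tensor are
\begin{equation}\label{gb}
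\cG=\tfrac14\delta^{\mu_1\dots\mu_4}_{\nu_1\dots\nu_4}
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4},\quad
H^\mu{}_\nu=-\tfrac18\delta^{\mu\mu_1\dots\mu_4}_{\nu\nu_1\dots\nu_4}
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}R^{\nu_3\nu_4}{}_{\mu_3\mu_4}.
\end{equation}
Put
\[
\theta=1+2\alpha=\frac{2a+b+2c}{b+4c},\qquad
\kappa=(D-1)\theta-\frac{D-2}2,\qquad \lambda=\frac{D-4}{2\kappa}.
\]
The second condition in (\ref{adm}) says that $\kappa\ne0$. For a symmetric tensor $S$ and a scalar $s$, let $L(S,s)=S_{\mu\nu}S^{\mu\nu}+\alpha s^2+\gamma\cG$ and
\begin{align*}
Q_{\mu\nu}(S,s)={}&2R_{\mu\epsilon\nu\tau}S^{\epsilon\tau}+2\alpha sS_{\mu\nu}
-\tfrac12g_{\mu\nu}(S_{\epsilon\tau}S^{\epsilon\tau}+\alpha s^2)\\
&+\gamma H_{\mu\nu}+(\theta-\tfrac12)\lambda L(S,s)g_{\mu\nu}.
\end{align*}
The field equations, their trace and their identity are (semicolons denote covariant derivatives)
\begin{gather}
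\bE_{\mu\nu}=\square R_{\mu\nu}-\theta R_{;\mu;\nu}+Q_{\mu\nu}({\rm Ric},R)
+(\theta-\tfrac12)g_{\mu\nu}(\square R-\lambda L)=0,\label{field}\\
\bE_\mu{}^\mu=\kappa\square R-\tfrac{D-4}2L,\qquad \bE_{\mu\nu}{}^{;\nu}\equiv0 .\label{trace}
\end{gather}
If $D=4$, I take $\theta=\gamma=0$ whatever $a,b,c$ are; then $\kappa=-1$, $\lambda=0$. The solution will turn out to have $R=0$. Since $H_{\mu\nu}\equiv0$ in four dimensions, it then solves the equations of every Lagrangian (\ref{lag}).

The term $R_{;\mu;\nu}$ would cost a derivative in the estimates. It can be absorbed by a gradient gauge source (for gauge sources see \cite{fr}). Write $g=\eta+h$, and let $\pa$ be the flat connection. As usual,
\[
R_{\mu\nu}=R^{\rm red}_{\mu\nu}+\Gamma_{(\mu;\nu)},\qquad
\Gamma^\mu=g^{\epsilon\tau}\Gamma^\mu_{\epsilon\tau},\qquad
R^{\rm red}_{\mu\nu}=-\tfrac12g^{\epsilon\tau}\pa_\epsilon\pa_\tau h_{\mu\nu}+(\pa h)^2 .
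\]
Introduce a symmetric tensor $F$ and two scalars $\phi,s$. Put
\[
S_{\mu\nu}=F_{\mu\nu}+\phi_{;\mu;\nu},\qquad
B[X]_{\mu\nu}=(X_{\nu\tau;\mu}+X_{\mu\tau;\nu}-X_{\mu\nu;\tau})\phi^{;\tau},
\]
and consider the system
\begin{gather}
R^{\rm red}_{\mu\nu}=F_{\mu\nu},\qquad
\square\phi+\tfrac12\phi_{;\tau}\phi^{;\tau}=\theta s,\qquad
\square s=\lambda L(S,s),\label{red1}\\
\square S_{\mu\nu}-\theta s_{;\mu;\nu}+B[S-{\rm Ric}]_{\mu\nu}+Q_{\mu\nu}(S,s)=0 .\label{red2}
\end{gather}
The Ricci and Bianchi identities give ($*$ stands for contractions)
\begin{align*}
\square\nabla^2\phi&=\nabla^2\square\phi+B[{\rm Ric}]+{\rm Riem}*\nabla^2\phi,\\
B[\nabla^2\phi]&=\tfrac12\nabla^2(\phi_{;\tau}\phi^{;\tau})
+\nabla^2\phi*\nabla^2\phi+{\rm Riem}*\nabla\phi*\nabla\phi .
\end{align*}
Hence, given the equation for $\phi$, (\ref{red2}) is equivalent to
\begin{equation}\label{red3}
\square F+B[F]+Q(S,s)=\nabla^2\phi*\nabla^2\phi
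+{\rm Riem}*(\nabla^2\phi+\nabla\phi*\nabla\phi).
\end{equation}
No third derivatives of $h$ or $\phi$ are left.

Differentiating the equations for $h$ and $\phi$ once, one gets a quasilinear wave system for $U=(h,\pa h,\phi,\pa\phi,F,s)$:
\begin{equation}\label{sys}
{\sf P}(U):=g^{\mu\nu}\pa_\mu\pa_\nu U-{\sf L}U-{\sf N}(U,\pa U)=0,\qquad
{\sf L}U=(-2F,-2\pa F,\theta s,\theta\pa s,0,0).
\end{equation}
Here ${\sf N}$ is smooth and at least quadratic. [The new unknowns are substituted only for second derivatives in the lower-order terms. They then obey the same linear equations as the true derivatives $\pa h,\pa\phi$, and so coincide with them.]

I use the standard theory of such systems \cite{ring}. Smooth data on a spacelike surface have a unique smooth local solution, whose domain of dependence is given by the light cones of $g$. The solution continues, and remains smooth, while the slices are uniformly spacelike and a Sobolev norm of sufficiently high order ($2D$ is enough) is bounded.

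Let $\sigma$ be spatial, transverse and traceless, and prescribe at $t=t_0$
\begin{equation}\label{cauchy}
h=\pa_th=0,\quad \phi=\pa_t\phi=s=\pa_ts=0,\quad F=0,\quad\pa_tF=\tfrac12\sigma .
\end{equation}
\emph{Then, on any globally hyperbolic development, $R_{\mu\nu}=S_{\mu\nu}$, $R=s$ and $\bE_{\mu\nu}=0$.}

To prove this, put $\xi_\mu=\Gamma_\mu-\phi_{;\mu}$ and $\zeta=s-S_\mu{}^\mu$. Then
\[
R_{\mu\nu}-S_{\mu\nu}=\xi_{(\mu;\nu)},\qquad z:=R-s=\xi^\mu{}_{;\mu}-\zeta .
\]
Let $\approx$ mean equality up to terms linear in $\xi,\nabla\xi,\zeta$ with smooth coefficients. Subtracting (\ref{red2}) and the equation for $s$ from (\ref{field}), (\ref{trace}) gives
\[
\bE_{\mu\nu}\approx\square\xi_{(\mu;\nu)}-\theta z_{;\mu;\nu}
+(\theta-\tfrac12)g_{\mu\nu}\square z+\phi^{;\tau}\xi_{\tau;(\mu;\nu)},
\qquad \bE_\mu{}^\mu\approx\kappa\square z .
\]
Put $j=\square\xi$. Comparison of the two traces yields $\square\zeta\approx-\phi^{;\tau}j_\tau$. The identity $\bE_{\mu\nu}{}^{;\nu}\equiv0$ shows that $\square j+\nabla\square\zeta$, and hence $\square j$, is linear in $\xi,\nabla\xi,j,\zeta$ and their first derivatives. Finally, $\square\xi=j$ and $\square\nabla\xi\approx\nabla j$. Thus $(\xi,\nabla\xi,j,\zeta)$ obeys a homogeneous linear wave system.

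Its Cauchy data vanish. Indeed, with $t'=t-t_0$, equations (\ref{red1}), (\ref{red3}) give
\[
F=\tfrac12t'\sigma+O(t'^3),\quad h=\tfrac16t'^3\sigma+O(t'^5),\quad
s=O(t'^4),\quad\phi=O(t'^6).
\]
Since $\sigma$ is transverse and traceless, $\xi=O(t'^4)$ and $\zeta=O(t'^3)$. So $\xi=0$ and $\zeta=0$ everywhere, which proves the claim. In particular, (\ref{data}) satisfies the nonlinear constraints exactly.

If $D=4$, then $\lambda=0$ gives $s=\phi=0$ and so $R=0$. In this case $s$ and $\phi$ are dropped from (\ref{sys}).

\sect{3}{The growing pulse and the initial data.}
Put
\[
p=\tfrac12(D-2),\qquad \ell=(\log\ve)^2,\qquad T=e^\ell,\qquad t_0=-T/\ve .
\]
I write $X\preceq Y$, or $X=\tO(Y)$, if $|X|\le{\rm const}\cdot\ell^{\,\rm const}\,Y$, and $X\lesssim Y$ if no power of $\ell$ is needed. Constants never depend on $\ve$. Note that $\tO(\ve)\to0$, and that every power of $\ve$ is $T^{o(1)}$. The solution is built with initial time $t_0$ and with a trapped sphere of radius $1/\ve$. It is rescaled at the end.

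In polar coordinates $x=r\omega$, introduce boosted null coordinates:
\[
t+r=\ve v,\quad t-r=\frac{2u}\ve,\quad \rho=\ve r=-u+\tfrac12\ve^2v;\qquad
\eta=-2\,du\,dv+\frac{\rho^2}{\ve^2}\,d\omega^2 .
\]
Take the frame $e_u=\pa_u$, $e_v=\pa_v$, $e_A$, where the $e_A$ are orthonormal and tangent to the spheres. Tensors are measured by the positive definite norm in which this frame is orthonormal. The frame is parallel along $u$ and $v$. Along the spheres,
\begin{gather*}
\pa_A=\rho^{-1}(\ve\cD_A+J_A),\\
J_Ae_u=-e_A,\qquad J_Ae_v=\tfrac12\ve^2e_A,\qquad
J_Ae_B=\delta_{AB}(\tfrac12\ve^2e_u-e_v),
\end{gather*}
where $\cD$ is the connection of the unit sphere. So, for any tensor $X$ and $f=\rho^pX$,
\begin{equation}\label{box}
\rho^p\square_\eta X=-2\pa_u\pa_vf
+\rho^{-2}\bigl[(\ve\cD_A+J_A)^2-\ve^2p(p-1)\bigr]f .
\end{equation}
Let $Z$ stand for $\pa_u$, $\pa_v$ and the Lie derivatives along the rotations, and put
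\[
[X]_j=\sum_{|I|\le j}|Z^I(\rho^pX)| .
\]
Where $\rho\gtrsim1$, one has $[\pa X]_j\lesssim[X]_{j+1}$.

For $k\in\mathbb R^{D-1}$ and a symmetric matrix $M$, let
\[
\Pi(k)M=\pi M\pi-\frac{{\rm tr}(\pi M)}{D-2}\,\pi,\qquad \pi=|k|^2{\bf1}-k\otimes k .
\]
Then $\Pi(\omega)$ is the orthogonal projector onto the $D(D-3)/2$ transverse traceless polarizations. The fourth-order differential operator $\Pi(\pa_x)$ turns any symmetric field into a transverse traceless one (a familiar device, cf.\ \cite{beig}). Fix a smooth symmetric matrix function $M(v)$ with compact support in $(0,1)$, to be chosen in \S5. Define (primes are $v$-derivatives)
\begin{gather}
\Psi(v,\omega)=\Pi(\omega)M''(v),\qquad
\sigma=4\ve^4T^{-1-p}\,\Pi(\pa_x)\,M\Bigl(\frac{r+t_0}\ve\Bigr),\label{sigma}\\
h_{\rm in}=\frac\ve{\rho^p}\Bigl[\Bigl(1-\frac t{t_0}\Bigr)\Psi
-\frac{\ve^2}T\,\Pi(\omega)M'\Bigr],\qquad
F_{\rm in}=\frac\ve{T\rho^p}\,\Psi' .\label{in}
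\end{gather}
Let $U_{\rm in}$ be the corresponding $U$, with $\phi=s=0$. The factor $1-t/t_0=1+(u+\frac12\ve^2v)/T$ is the resonant growth. It rises from $0$ to $1$ while the shell falls in.

The term $-2\pa_u\pa_v$ of (\ref{box}) gives exactly $-2F_{\rm in}$ on $h_{\rm in}$, and zero on $F_{\rm in}$. If a symmetric tensor $f$ is tangential and traceless, then $J_AJ_Af=O(\ve^2)|f|$. [At $\ve=0$ its only possible component is the $uu$ one, equal to $2f_{AA}$.] Therefore, for $-2T\le u\le-\frac17$,
\begin{equation}\label{res}
[\square_\eta h_{\rm in}+2F_{\rm in}]_j\lesssim\ve^2\rho^{-2},\qquad
[\square_\eta F_{\rm in}]_j\lesssim\ve^2T^{-1}\rho^{-2}.
\end{equation}

Now solve (\ref{sys}), (\ref{cauchy}) in the slab $|t-t_0|\le5$. All bounds in this paragraph hold also after any fixed number of Cartesian derivatives and rotations, because the system is invariant under translations and rotations, and on $\sigma$ a rotation acts only through the matrix $M$. The data have size $T^{-1-p+o(1)}$. By local energy estimates on balls of fixed radius, the solution exists in the slab and vanishes for $v\le0$, $t\ge t_0$. It differs from the solution of the linearized system by $T^{-2-2p+o(1)}$. The linear solution has $\phi=s=0$. Compare its $(h,F)$ part with
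\[
(h_{\rm in},F_{\rm in})(t,x)-(h_{\rm in},F_{\rm in})(2t_0-t,x).
\]
This field solves the linear equations up to $T^{-2-p+o(1)}$. The last term of $h_{\rm in}$ was chosen so that $\pa_th_{\rm in}=0$ at $t_0$. Also $\sigma=4T^{-1-p}\Psi''+O(T^{-2-p+o(1)})$. Hence the Cauchy data agree up to $T^{-2-p+o(1)}$ as well, and so do the two fields in the slab.

The reflected wave is outgoing, and for $t\ge t_0+1$ it is supported in $v\ge2/\ve$. Thus, for $1\le t-t_0\le5$ and $v\le6$,
\begin{equation}\label{layer}
[h-h_{\rm in}]_j+[F-F_{\rm in}]_j\le T^{-2+o(1)},\qquad
[\phi]_j+[s]_j\le T^{-2-p+o(1)} .
\end{equation}

\sect{4}{Existence up to the time of collapse.}
The long fall is compressed into a bounded interval by the functions
\[
y=\frac1{|u|}+\frac1\ell\log\frac{2T}{|u|},\qquad
\mu=\frac{dy}{du}=\frac1{u^2}+\frac1{\ell|u|},\qquad \tau=v+y .
\]
Consider the compact regions
\[
\Omega=\{-2T\le u<0,\ v\ge-1,\ 0\le\tau\le6\},\qquad
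\cK=\Omega\cap\{v\ge0,\ t\ge t_0+3\}.
\]
In the part $v\ge0$ of $\Omega$ one has $|u|\ge\frac16$ and
\begin{equation}\label{mu}
\rho^{-2}\le\mu,\qquad \rho^{-1}\le\ell\mu,\qquad T^{-1}\le2\ell\mu,\qquad
\mu\lesssim\rho^{-1},\qquad 0\le\pa_y\log\mu\lesssim\ell .
\end{equation}

Take a cutoff $\chi(t)$ supported in $1<t-t_0<4$ and equal to $1$ for $2\le t-t_0\le3$. With the solution in the slab, put $U_{\rm app}=U_{\rm in}+\chi(U-U_{\rm in})$. In $\Omega$, with zero data at $\tau=0$, solve for $W$:
\[
{\sf P}(U_{\rm app}+W)=
\begin{cases}{\sf P}(U_{\rm app}),&t\le t_0+2,\\ 0,&t\ge t_0+2 .\end{cases}
\]
The right side is smooth, and it equals ${\sf P}(U_{\rm app})$ outside $\cK$. For the metric of $U_{\rm app}$, the surface $v=0$ is null and $t=t_0+3$ is spacelike. Therefore $W$ is supported in $\cK$, away from the lateral boundary of $\Omega$, and $U=U_{\rm app}+W$ continues the solution in the slab. On $\cK$, with $k^{\mu\nu}=g^{\mu\nu}-\eta^{\mu\nu}$,
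\begin{equation}\label{W}
g^{\mu\nu}\pa_\mu\pa_\nu W={\sf L}W+{\sf N}(U,\pa U)
-k^{\mu\nu}\pa_\mu\pa_\nu U_{\rm app}-(\square_\eta-{\sf L})U_{\rm app}.
\end{equation}

\emph{Norms.} Fix $N=2D+10$. Let $\|\cdot\|$ be the norm of $L^2(dy\,d\omega)$ on a slice $\tau={\rm const}$ of $\cK$. With $\nu=\ve/(\rho\sqrt\mu)$, define
\begin{gather*}
e(f)=|\pa_vf|^2+\ell^{-1}|\pa_yf|^2+\nu^2|\cD f|^2+|f|^2,\\
\cE_w[X]^2=\sum_{|I|\le N}\int\mu^{-2w}e\bigl(Z^I(\rho^pX)\bigr)\,dy\,d\omega .
\end{gather*}
Write $X\in\cO_w(\delta)$ if $\|\mu^{-w}[X]_N\|+\sup\mu^{-w}[X]_{N/2}\preceq\delta$ on the slices considered. The class gets smaller as the \emph{weight} $w$ grows. Since $\rho^{-p}\preceq\mu^p$, the Leibniz rule gives
\begin{equation}\label{prod}
\cO_w(\delta)\cdot\cO_{w'}(\delta')\subset\cO_{w+w'+p}(\delta\delta').
\end{equation}
Let $X$ be supported in $\cK$. The Sobolev inequality on the sphere and along $\pa_y-\pa_v$, together with (\ref{mu}), gives
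\begin{equation}\label{sob}
[X]_{N-D}\preceq\mu^w\cE_w[X],\qquad X,\pa X\in\cO_w(\cE_w[X]).
\end{equation}

Assign weights to the unknowns as follows:
\[
w=0\ \mbox{ for }h,\pa h;\quad w=\tfrac12\ \mbox{ for }\phi,\pa\phi;\quad
w=1\ \mbox{ for }F;\quad w=\tfrac32\ \mbox{ for }s .
\]
\emph{Assume that $\cE_w\le\ve$ for each component of $W$, up to some value of $\tau$.} I shall show that then $\cE_w\preceq\ve^2$. By (\ref{in}) and (\ref{layer}), each component of $U_{\rm app}$ lies in $\cO_w(\ve)$, with all its derivatives. So each component of $U$ and of $\pa U$ lies in $\cO_w(\ve)$. Also $k\in\cO_0(\ve)$, and multiplication by smooth functions of $h$ preserves the classes.

\emph{Good derivatives.} The equation for $h$ gives $\square_\eta h\in\cO_1(\ve)$. By (\ref{sob}) it also gives $[\square_\eta h]_{N/2+1}\preceq\ve\mu$. Apply (\ref{box}) to the $h$-component of $W$ and integrate in $v$ from $v=0$. Adding the explicit contribution of $U_{\rm app}$, one gets
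\begin{equation}\label{du}
|\pa_uZ^I(\rho^ph)|\preceq\ve\mu,\qquad |I|\le N/2+1 .
\end{equation}
Let $\bar\pa$ denote a derivative along $e_u$ or $e_A$. Then
\begin{equation}\label{good}
\bar\pa\pa h\in\cO_{1/2}(\ve),\qquad \bar\pa\bar\pa h\in\cO_1(\ve).
\end{equation}
The pointwise bounds follow from (\ref{du}) and from the factor $\rho^{-1}$ in $\pa_A$. For the $L^2$ bounds use $\pa_u=\mu\pa_y$ and $\rho^{-1}\ve\cD=\sqrt\mu\,\nu\cD$. The energy of $\pa h$ then gives the first inclusion, and the second one if one derivative is $\pa_u$.

There remains $\pa_A\pa_Bh$. Apply $Z^I$, $|I|\le N$, to (\ref{box}) with $f=\rho^ph$, and solve for $\rho^{-2}\ve^2\cD_A\cD_AZ^If$. After division by $\mu$, all other terms have norm $\preceq\ve$. [These are $Z^I(\rho^p\square_\eta h)$, $\pa_u\pa_vZ^If$, and terms bounded by $\rho^{-2}(\ve|\cD Z^{I'}f|+|Z^{I'}f|)$ with $|I'|\le N$.] The elliptic estimate for $\cD_A\cD_A$ on each sphere now bounds all second angular derivatives.

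Now look at the part of (\ref{gb}) which is quadratic in $h$. Each term has two lower derivative indices, which are antisymmetrized, and two upper ones, which are also antisymmetrized. At most one of the lower indices is $v$, and at most one of the upper indices is $u$ (recall $\pa^u=-\pa_v$). So each term is $\bar\pa\pa h\cdot\bar\pa\pa h$ or $\bar\pa\bar\pa h\cdot\pa\pa h$; this is a double null structure in the sense of \cite{kl}. The cubic terms have weight $2p\ge p+1$. Hence (\ref{prod}) and (\ref{good}) give
\begin{equation}\label{null}
\cG,\ H_{\mu\nu}\in\cO_{p+1}(\ve^2).
\end{equation}

\emph{Energy inequality.} For $X$ supported in $\cK$ and $w\ge0$,
\begin{equation}\label{en}
\cE_w[X](\tau)\lesssim\sup_{\tau'\le\tau}
\bigl\|\mu^{-w-1}[g^{\mu\nu}\pa_\mu\pa_\nu X]_N\bigr\|(\tau').
\end{equation}
The proof uses the multiplier $Y_0=\pa_v+\ell^{-1}\pa_y$, a variant of the weighted multipliers of \cite{mult}. Up to a divergence on the sphere,
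\begin{align*}
Y_0f\cdot(2\pa_y\pa_vf-\nu^2\cD_A\cD_Af)={}&
\pa_y\Bigl(|\pa_vf|^2+\frac{\nu^2}{2\ell}|\cD f|^2\Bigr)
+\pa_v\Bigl(\frac{|\pa_yf|^2}\ell+\frac{\nu^2}2|\cD f|^2\Bigr)\\
&-\tfrac12(Y_0\nu^2)|\cD f|^2 .
\end{align*}
By (\ref{mu}), $Y_0\nu^2\le2\nu^2$. The weight $\mu^{-2w}$ decreases in $y$, so it contributes with the good sign. The term $|f|^2$ is controlled by $\pa_v|f|^2\le e(f)$.

The operator on the left is, up to sign, the principal part of (\ref{box}) divided by $\mu$. Since $\rho^2\mu\ge1$, the remaining terms of (\ref{box}), divided by $\mu$, are $\lesssim\nu|\cD f|+|f|$. Rotations commute with (\ref{box}), while $\pa_u,\pa_v$ hit only the factor $\rho^{-2}$. In the resulting commutators, express one $\cD$ through rotations. They are then $\lesssim\sum_{|I|\le N}(\nu|\cD Z^If|+|Z^If|)$. So far no powers of $\ell$ enter the constants.

Next, let $Y=(\pa_y,\pa_v,\nu\cD)$. The operator $\mu^{-1}k^{\mu\nu}\pa_\mu\pa_\nu$ has principal part $\tilde k^{\alpha\beta}Y_\alpha Y_\beta$. Here $|\tilde k|+|Y\tilde k|\preceq\ve$, by $p\ge1$, (\ref{mu}) and (\ref{du}). Therefore
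\[
Y_0f\cdot\tilde k^{\alpha\beta}Y_\alpha Y_\beta f=
Y_\alpha(\tilde k^{\alpha\beta}Y_\beta f\cdot Y_0f)
-\tfrac12Y_0(\tilde k^{\alpha\beta}Y_\alpha f\cdot Y_\beta f)+\tO(\ve)\,e(f).
\]
This changes the energy and its rate of growth by a relative amount $\tO(\ve)$. The lower-order terms and the commutators with $Z^I$ are bounded by sums of
\[
\mu^{-1}\rho^{-p}[k]_i\,([\pa X]_j+[X]_j),\qquad i,j\le N,\quad i+j\le N+1 .
\]
One of $i,j$ is at most $N/2$, so by (\ref{sob}) their weighted norms are $\preceq\ve\,\cE_w[X]$. Integrate between two slices, use $|Y_0f|\lesssim e(f)^{1/2}$, and apply Gronwall's lemma on $0\le\tau\le6$. This proves (\ref{en}).

\emph{Closing the estimate.} By (\ref{en}), the source for an unknown of weight $w$ must have weight $w+1$. For the nonlinear terms this follows from (\ref{red1}), (\ref{red3}), (\ref{prod}) and (\ref{null}):
\[
\begin{array}{c|l|c|c}
\mbox{unknown}&\mbox{every nonlinear term contains}&\mbox{weight}\ge&\mbox{needed}\\ \hline
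h,\pa h&\mbox{two factors}&p&1\\
\phi,\pa\phi&\mbox{two factors, one from }\phi&p+\frac12&\frac32\\
F&\mbox{two factors, one from }\phi,F,s;\mbox{ or }\cG,H&p+\frac12&2\\
s&\mbox{two factors from }\phi,F,s;\mbox{ or }\pa h\,\pa s;\mbox{ or }\cG&p+1&\frac52
\end{array}
\]
This suffices for $D\ge5$, where $p\ge\frac32$. For $D=4$ only $h$ and $F$ are present. Every nonlinear term of the $F$-equation then contains $F$ or $\pa F$, so it has weight $p+1=2$. Thus ${\sf N}\in\cO_{w+1}(\ve^2)$ in all cases. By (\ref{prod}), the same is true of $k\,\pa\pa U_{\rm app}$.

Consider the last term of (\ref{W}), in the norm on the right of (\ref{en}). The part coming from $U_{\rm in}$ is $\preceq\ve^2$, by (\ref{res}) and (\ref{mu}). The cutoff part lives where $\mu^{-1}\preceq T$, on a $y$-interval of length $\lesssim1/T$. By (\ref{layer}) its norm is at most $T^{-1/2+o(1)}$.

Now apply (\ref{en}) first to $F$ and $s$, whose equations have no term ${\sf L}W$. Then apply it to $h,\pa h$ and $\phi,\pa\phi$. Their linear sources are the $F$- and $s$-components of $W$ and $\pa W$, which have exactly the required weights $1$ and $\frac32$. The result is $\cE_w\preceq\ve^2$, which improves the assumption. The slices remain spacelike, because $g^{\mu\nu}\tau_{,\mu}\tau_{,\nu}=-2\mu(1+\tO(\ve))$. So the solution exists on all of $\Omega$. By (\ref{sob}), there is a constant $K_0$ such that each component of $W$ obeys
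\begin{equation}\label{main}
[W]_{N-D}\lesssim\ve^2\ell^{K_0}\rho^{-w}.
\end{equation}

Take as spacetime the union of three sets: the slab $|t-t_0|<3$, the flat region $\{t>t_0,\ v<0\}$, and the interior of $\Omega\cap\{t>t_0+2\}$. Along a past-directed causal curve in $\Omega$ the function $\tau$ decreases. Hence such a curve enters the flat region or the slab, and then reaches $t=t_0$. So $t=t_0$ is a Cauchy surface, and by \S2 the metric solves (\ref{field}).

\emph{The case $\gamma=0$.} Here every nonlinear term in the equations for $\phi,F,s$ contains one of these fields. Lower their weights by $\frac12$, and let $\cE'$ be the supremum over $\tau$ of the sum of the new energies of the corresponding components of $W$. The table stays valid, with the weight of one factor and the needed weight both lowered by $\frac12$. With the new weights, these components of $U_{\rm app}$ and their residuals have size at most $T^{-1/2+o(1)}$. So (\ref{en}) gives $\cE'\le\tO(\ve)\cE'+T^{-1/2+o(1)}$. Together with the bounds in the slab, this yields
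\begin{equation}\label{ric}
|R_{\mu\nu}|=|F_{\mu\nu}+\phi_{;\mu;\nu}|\le T^{-1/2+o(1)}
\end{equation}
on the whole spacetime.

\sect{5}{Tidal forces and trapped spheres.}
Put $\rho_1=\ell^{2K_0+2}$ and consider the near zone $-\rho_1\le u\le-\frac12$, $0\le v\le2$. It lies in $\cK$, and powers of $\rho$ can be absorbed in $\tO$ there. Near any direction $\omega_0$, use the coordinates $x^A=\ve^{-1}\times$(normal coordinates on the unit sphere), $|x|\le1$. By (\ref{in}) and (\ref{main}), in $C^4$ and uniformly in $\omega_0$,
\begin{equation}\label{near}
g=-2\,du\,dv+u^2(\delta_{AB}+\psi_{AB})\,dx^Adx^B+\tO(\ve^2),\qquad
\psi=\ve|u|^{-p}\Psi(v,\omega_0).
\end{equation}
The fields $F,\phi,s$, and hence the Ricci tensor, are $\tO(\ve^2)$.

For $\psi=0$ the explicit part of (\ref{near}) is flat. Up to $\tO(\ve^2)$, the non-zero frame components of the Riemann (or Weyl) tensor are
\begin{gather}
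R_{AvBv}=-\tfrac12\psi''_{AB},\quad
R_{AuBv}=-\frac{p-1}{2\rho}\psi'_{AB},\quad
R_{AuBu}=-\frac{p(p-1)}{2\rho^2}\psi_{AB},\label{curv}\\
R_{ABCE}=-\frac1{2\rho}\bigl(\delta_{AC}\psi'_{BE}+\delta_{BE}\psi'_{AC}
-\delta_{AE}\psi'_{BC}-\delta_{BC}\psi'_{AE}\bigr).\notag
\end{gather}
[By linearity it is enough to check diagonal $\psi$. For $-2du\,dv+\sum a_A^2(dx^A)^2$ one has $R_{AiAj}=-\pa_i\pa_ja_A/a_A$, $i,j\in\{u,v\}$, and $R_{ABAB}=(\pa_ua_A\pa_va_B+\pa_va_A\pa_ua_B)/(a_Aa_B)$.] Consequently, up to $\tO(\ve^3)$,
\begin{equation}\label{quad}
H_{vv}=2R_{v\alpha\beta\epsilon}R_v{}^{\alpha\beta\epsilon}
=-\frac{p-1}\rho\,\pa_v|\psi'|^2,\qquad
\cG=C_{\mu\nu\alpha\beta}C^{\mu\nu\alpha\beta}
=\frac{p(p-1)}{\rho^2}\,\pa_v^2|\psi|^2 .
\end{equation}

Trapping is an effect of order $\ve^2$, so $F_{vv}$ and $\phi$ are needed to that order. Since $J_Ae_v=O(\ve^2)$, the angular terms of (\ref{box}) are $\tO(\ve^3)$ for $F_{vv}$, $s$ and $\phi$. Up to $\tO(\ve^3)$, equations (\ref{red1}), (\ref{red3}) become
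\[
2\pa_u\pa_v(\rho^pF_{vv})=\gamma\rho^pH_{vv},\quad
2\pa_u\pa_v(\rho^ps)=-\lambda\gamma\rho^p\cG,\quad
2\pa_u\pa_v(\rho^p\phi)=-\theta\rho^ps .
\]
To the same accuracy they are solved by
\begin{equation}\label{second}
F_{vv}=-\gamma\frac{p-1}{2p}|\psi'|^2,\qquad
s=-\lambda\gamma\frac{p(p-1)}{2(p+1)}\frac{\pa_v|\psi|^2}\rho,\qquad
\phi=\theta\lambda\gamma\frac{p-1}{4(p+1)}|\psi|^2 .
\end{equation}
Integrate the equations for the differences between the true fields and (\ref{second}), first in $v$ from $0$ and then in $u$ from $-\rho_1$. By (\ref{main}), the differences in $\rho^pF_{vv}$, $\rho^ps$ and $\rho^p\pa_v\phi$ at $u=-\rho_1$ are at most ${\rm const}\cdot\ve^2\ell^{K_0}$ times $\rho_1^{-1}$, $\rho_1^{-3/2}$ and $\rho_1^{-1/2}$, respectively. The difference in $s$ feeds into that of $\pa_v\phi$ over a length $\rho_1$. Since $\ell^{K_0}\rho_1^{-1/2}=\ell^{-1}$, formulas (\ref{second}) give $F_{vv}$ and $\pa_v\phi$ at $u=-1$ with an error $o(\ve^2)$.

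Send outgoing light rays from the sphere $u=-1$, $v=0$, with initial tangent $n=\pa_v$ and affine parameter $q\in[0,1]$. By (\ref{near}), the rays and their parallel frames differ from the flat ones by $O(\ve)$. The level surfaces $\Sigma_q$ of $q$ are $O(\ve)$-close in $C^2$, in each chart, to the spheres $u=-1$, $v=q$. So they are embedded spacelike spheres. Their metric is $1+O(\ve)$ times the round metric of radius $1/\ve$, and their ingoing null expansion is $-(D-2)+O(\ve)<0$.

The outgoing null second fundamental form $K$ starts from $\frac12\ve^2\delta_{AB}$. By (\ref{curv}) it obeys the Riccati equation
\[
dK/dq+K^2=\tfrac12\ve\Psi''(q,\omega_0)+\tO(\ve^2).
\]
Hence $K=\frac12\ve\Psi'+\tO(\ve^2)$. Its trace obeys the exact Raychaudhuri equation
\[
\frac d{dq}\,{\rm tr}K=-|K|^2-R_{\mu\nu}n^\mu n^\nu
=-|K|^2-F_{\mu\nu}n^\mu n^\nu-\frac{d^2\phi}{dq^2}.
\]
Replacing the true ray by the flat one changes $F_{\mu\nu}n^\mu n^\nu$ and $d\phi/dq$ only by $\tO(\ve^3)$. So (\ref{second}) gives, uniformly in $\omega_0$,
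\begin{gather}
\ve^{-2}\,{\rm tr}K(q)=p-\frac\Lambda4\int_0^q|\Psi'|^2dv
-\frac{\Lambda_1}4\,\pa_v|\Psi|^2\Big|_{v=q}+o(1),\label{exp}\\
\Lambda=1-2\gamma\frac{D-4}{D-2}=\frac{(D-2)b+2Dc}{(D-2)(b+4c)},\qquad
\Lambda_1=\theta\lambda\gamma\frac{D-4}D .\notag
\end{gather}
For $D=4$ read $\Lambda=1$, $\Lambda_1=0$. Now the profile $M$ can be chosen.

\emph{If $\Lambda>0$,} take an orthonormal basis $M_i$ of the symmetric matrices, and put $M=\sum m(v-v_i)M_i$, where the translates of the bump $m$ have disjoint supports. Then
\[
\int_0^1|\Psi'|^2dv={\rm tr}\,\Pi(\omega)\int(m''')^2dv
=\frac{D(D-3)}2\int(m''')^2dv
\]
in every direction. For a large enough bump, (\ref{exp}) is negative at $q=1$, where $\Psi=0$. So $\Sigma_1$, which lies behind the pulse, is trapped.

\emph{If $\Lambda\le0$ and $\theta\ne0$,} then $D\ge5$ and $\gamma\ne0$, so $\Lambda_1\ne0$. Take $M=m(v)M_0$, where $M_0$ has simple eigenvalues. Then $\Pi(\omega)M_0\ne0$ for all $\omega$. [Otherwise $M_0$ minus a scalar matrix would map $\omega^\perp$ into $\mathbb R\omega$, and would have a kernel of dimension at least $D-3\ge2$.] Choose $m$ so that
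\[
\Lambda\int_0^{1/2}(m''')^2dv+2\Lambda_1m''(\tfrac12)\,m'''(\tfrac12)>0 .
\]
To do so, start from any $m$ with $m''(\frac12)=1$. Add $\delta^{11/4}m_1((v-\frac12)/\delta)$, where $m_1$ is a bump with $m_1''(0)=0$, $m_1'''(0)=\Lambda_1$. As $\delta\to0$ the integral stays bounded, while the second term tends to $+\infty$. Fix a small $\delta$ and multiply $m$ by a large constant. Then (\ref{exp}) is negative at $q=\frac12$ in all directions, and $\Sigma_{1/2}$ is trapped.

The remaining case, $\Lambda\le0$ and $\theta=0$, is the one left out of item (c). There take the first profile.

An observer initially at rest at $r=1/\ve$ stays in the flat region until $v=0$, which is reached at $u=-1$. There the velocity is $\pa_t=\ve^{-1}(\pa_v+\frac12\ve^2\pa_u)$. While the observer crosses the pulse, (\ref{near}) shows that the velocity remains $\ve^{-1}(e_v+O(\ve))$, and the parallel transported transverse axes remain $e_A+O(\ve)$. By (\ref{curv}), the transverse Weyl tidal tensor is $-\frac12\ve^{-1}\Psi''+\tO(1)$. For $D\ge5$ one has $p>1$, and by (\ref{quad}) the Weyl invariant reaches the order $\ve^2$.

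Finally, shift $t_0$ to $0$ and multiply all lengths by $\ve r_0$. The field equations are homogeneous, so this gives a solution $g_\ve$ with data of the form (\ref{data}). The radius of the trapped sphere tends to $r_0$, which is (c). The tidal tensor is now of order $\ve^{-3}$, and for $D\ge5$ the Weyl invariant is of order $\ve^{-2}$; this is (b). The rescaling and the passage to Cartesian components cost only a factor $T^{o(1)}$, so (\ref{ric}) gives (d).

The tensor $\sigma_\ve$ and its potential in (\ref{sigma}) are supported in a shell of radius $\sim r_0T$ and thickness $\ve^2r_0$. They have size $T^{-1-p+o(1)}$, with all derivatives. The area of the shell is $\sim T^{2p}$, so
\[
\|(1+|x|)^\delta\pa^I\sigma_\ve\|_{L^2}\le T^{\delta-1+o(1)},
\]
and the same bound holds for the potential. Since $\Pi(\pa_x)$ is homogeneous of order four, $\|\sigma_\ve\|_{\dot H^m}\le T^{-1+o(1)}$ for all $m\ge-4$. This is (a), and the theorem is proved. \hfill$\square$

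\sect{6}{Conclusion.}
Neither dispersion nor the nonlinear terms stop the resonance between Ricci and Weyl waves. An incoming Ricci wave of arbitrarily small Sobolev norm builds a Weyl pulse strong enough to trap light at a radius fixed in advance. In four dimensions one and the same family of metrics does this for all Lagrangians (\ref{lag}). [In conformal gravity the statements refer to the gauge $R=0$.] For $D\ge5$ the Gauss--Bonnet term does not enter the linear theory, but it changes the net focusing by the factor $\Lambda$, which can have either sign.

The theorem has definite limits. The support of the data recedes to infinity as $\ve\to0$, so nothing is claimed for small data confined to a fixed ball. The field equations do not impose the null convergence condition, so geodesic incompleteness does not follow from the trapped sphere by Penrose's theorem. Lagrangians with an Einstein term are not covered, since that term detunes the resonance. The frame field theory of \cite{zh} is not covered either.

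\end{document}
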